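\documentclass[11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{forest}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]

\title{\textbf{Restructuring arithmetic expressions\\ below the Muller--Preparata bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
   This paper is about the time needed to evaluate an arithmetic expression in parallel. The expression is a binary tree whose $n$ leaves are variables or constants and whose inner nodes are additions, subtractions, multiplications or divisions. The goal is to find an equivalent expression of small depth. In 1976, Muller and Preparata proved that depth $2\log_\phi(n)+1\approx 2.88\log_2(n)$ is always attainable, where $\phi$ is the golden ratio, and conjectured that this coefficient is the best possible.

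   We disprove their conjecture. We first reach depth $2.717\log_2(n)+7$ with an expression whose only division is its last operation. We then allow divisions inside the expression, and obtain depth at most $\log_\rho(n)+8\le 2.465\log_2(n)+8$, where $\rho$ is the real root of $\rho^3=\rho+1$. Neither construction introduces a subtraction if the input has none.
\end{abstract}

\section{Introduction}

On a machine with many processors, the independent operations of an arithmetic expression can be carried out at the same time. If each operation takes one unit of time, the duration of the evaluation is the \emph{depth} of the expression. This depth can be linear in the number $n$ of operands, as it is for a continued fraction. It is then worth \emph{restructuring} the expression, that is, replacing it with a shallower one which computes the same function.

\smallskip

Brent~\cite{brent} showed that depth $4\log_2(n)+O(1)$ can always be achieved. Since an expression depending on $n$ variables has depth at least $\log_2(n)$, what remains to be found is the coefficient of the logarithm.

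For \emph{division-free} expressions, Brent, Kuck and Maruyama~\cite{bkm} had obtained the coefficient $2.465$. Muller and Preparata~\cite{mp} then reached $2.08$ for division-free expressions and $2/\log_2(\phi)\approx 2.88$ for general expressions, where $\phi=\frac{1+\sqrt5}{2}$. They exhibited expressions which seemed to require these depths, and conjectured that both coefficients are optimal. Kosaraju~\cite{kosaraju} refuted the division-free half of this conjecture by lowering $2.08$ to $2$. As far as we know, the other half has remained open, and $2.88$ has never been improved.

The question has also been studied under other constraints:
\begin{itemize}
   \item the number of processors can be limited~\cite{brent,winograd};
   \item the new expression can be required to have almost the same size as the old one~\cite{bce};
   \item one can allow only additions, multiplications and non-negative constants, in which case depth $1.5\log_2(n)-O(1)$ is sometimes necessary~\cite{cs}.
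\end{itemize}

We show here that the conjecture is false for general expressions too.

In Section~\ref{sec:single}, we keep the classical form of the output, a quotient of two division-free expressions, and we obtain the coefficient $2.717$. The point is that an expression which resists two consecutive splittings has a very constrained shape, and this shape admits an economical expansion.

In Section~\ref{sec:inner}, we lower the coefficient to $2.465$. Divisions are now used on purpose, to pull a small factor out of a sum. This factor is later placed in another part of the expression, where there is room for it at no cost in depth.

Both results are upper bounds. We do not determine the optimal coefficient.

\subsection{Formal definitions}

We work over an arbitrary field. An \emph{expression} is a rooted binary tree. Each leaf carries an \emph{atom}, which is a variable or a constant. Each inner node, called an \emph{operation node}, has two children and carries one of $+,-,\times,\div$. Every node computes a rational function, and we require that no divisor is the zero function. The \emph{size} of an expression is its number of leaves, and its \emph{depth} is the largest number of operations on a path from a leaf to the root. Two expressions are \emph{equivalent} if they compute the same rational function. Figure~\ref{fig:example} gives an example.

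\begin{figure}[ht]
   \centering
   \begin{forest}
      for tree={inner sep=1.5pt,l=10pt,l sep=6pt,circle,draw}
      [$+$ [$\times$ [$+$ [$\times$ [$a$,draw=none] [$b$,draw=none]] [$c$,draw=none]] [$d$,draw=none]] [$e$,draw=none]]
   \end{forest}
   \hspace{2cm}
   \begin{forest}
      for tree={inner sep=1.5pt,l=10pt,l sep=6pt,circle,draw}
      [$+$ [$\times$ [$\times$ [$a$,draw=none] [$b$,draw=none]] [$d$,draw=none]] [$+$ [$\times$ [$c$,draw=none] [$d$,draw=none]] [$e$,draw=none]]]
   \end{forest}
   \caption{\emph{Left.} An expression of size $5$ and depth $4$. \emph{Right.} An equivalent expression of depth $3$.}
   \label{fig:example}
\end{figure}

\begin{definition}[Restructuring depth]
   Consider the expressions built with $+,\times,\div$ from $n$ distinct variables, each used once. We write $T(n)$ for the least integer such that each of them has an equivalent expression of depth at most $T(n)$.
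\end{definition}

Muller and Preparata proved that $T(n)\le 2\log_\phi(n)+1$. The part of their conjecture that concerns us reads as follows.

\begin{conjecture}[Muller and Preparata~\cite{mp}]
   There is no constant $c<2/\log_2(\phi)$ such that $T(n)\le c\log_2(n)+O(1)$.
   \label{conj}
\end{conjecture}

Our theorems also allow subtractions, constants and repeated variables. From now on, we fix an expression $E$ of size $n$. Its minus signs can be pushed down to the leaves, so we assume that $E$ only uses $+,\times,\div$ and that some of its atoms are negated. Computing these negated atoms costs one level of depth, which is added at the very end.

\begin{definition}[Weight]
   The weight $w(f)$ of a rational function $f$ is $2^d$, where $d$ is the least depth of an expression for $f$ built with $+,\times,\div$ from $0$, $1$ and the (possibly negated) atoms of $E$. The division-free weight $w_0(f)$ is defined in the same way with $+$ and $\times$ only.
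\end{definition}

Weights can be added, provided that the total is rounded up to a power of two. This is a classical use of Kraft's inequality (see~\cite{golumbic}).

\begin{proposition}
   Assume that $w(f_1)+\dots+w(f_k)\le 2^d$ for an integer $d$. Then $f_1+\dots+f_k$ has weight at most $2^d$, and so has every well-defined product $f_1f_2^{\pm1}\cdots f_k^{\pm1}$. The same holds for $w_0$ when all exponents are $+1$.
   \label{prop:kraft}
\end{proposition}

\begin{proof}
   By Kraft's inequality, there is a binary tree with $k$ leaves whose $i$-th leaf has depth at most $d-\log_2 w(f_i)$. We attach a shallowest expression for $f_i$ to this leaf. For the sum, every inner node is an addition. For the product, a subtree containing an exponent $+1$ computes the product of its factors, and any other subtree computes the inverse of this product. One multiplication or division at each node maintains this invariant.
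\end{proof}

We use this proposition in almost every estimate, often without naming it.

\subsection{Description of the splitting rules}

Following Brent~\cite{brent} and Muller and Preparata~\cite{mp}, we compute a numerator and a denominator of $E$ separately, by cutting the tree into parts. We describe these parts as sums over labellings of edges, in the manner of tensor networks. This makes the position of the root irrelevant.

Add a dangling edge above the root, so that every operation node has three edges. An edge will be labelled $1$ (for ``numerator'') or $0$ (for ``denominator''). The triples of labels allowed around an operation node are listed in Table~\ref{table:triples}.

\begin{table}[ht]
   \centering
   \begin{tabular}{|c|l|}
      \hline
      Operation & Allowed labels (upper edge; left edge, right edge) \\
      \hline
      $+$ & $(1;1,0)$, \ $(1;0,1)$, \ $(0;0,0)$ \\
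      $\times$ & $(1;1,1)$, \ $(0;0,0)$ \\
      $\div$ & $(1;1,0)$, \ $(0;0,1)$ \\
      \hline
   \end{tabular}
   \caption{The allowed triples.}
   \label{table:triples}
\end{table}

Two facts can be read from the table. First, any two labels of an allowed triple determine the third. Second, for each operation node and each of its edges, some label of this edge occurs in exactly one allowed triple. We choose such a label and call it \emph{tight}. The other label, which occurs in at most two triples, is \emph{loose}.

\begin{definition}[Piece]
   A piece $P$ is a connected set of nodes of $E$, together with a label on each of its boundary edges (the edges with exactly one end in $P$). Its size $|P|$ is the number of leaves of $E$ that it contains.

   A labelling of the inner edges of $P$ is valid if every operation node of $P$ sees an allowed triple. The value of $P$ is the sum, over all valid labellings, of the product of the atoms of $P$ whose edge is labelled $1$.
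\end{definition}

We use the same letter for a piece and for its value.

\begin{lemma}
   \begin{enumerate}[(i)]
      \item Let $N$ and $D$ be the pieces made of all the nodes of $E$, with the dangling edge labelled $1$ and $0$ respectively. Then $D\ne0$ and $E=N/D$. Moreover, $D$ does not vanish at any point where $E$ can be evaluated.
      \item A piece $P$ of size at most $1$ satisfies $w(P)\le w_0(P)\le 2$.
   \end{enumerate}
   \label{lem:basic}
\end{lemma}

\begin{proof}
   We prove (i) by induction on $E$. An atom $a$ gives $(N,D)=(a,1)$. If the children of the root give $(N_1,D_1)$ and $(N_2,D_2)$, then $(N,D)$ equals
   \[(N_1D_2+D_1N_2,\;D_1D_2),\qquad (N_1N_2,\;D_1D_2)\qquad\text{or}\qquad (N_1D_2,\;D_1N_2)\]
   when the root is $+$, $\times$ or $\div$ respectively. These are the usual rules for fractions, and $N_2\neq0$ in the last case. The same induction applies at a given point.

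   For (ii), recall that two labels around a node determine the third. As $P$ is a tree, the labels of its boundary edges and of the edges of its atoms extend to at most one valid labelling. So the value of $P$ is $0$, $1$, $a$ or $a+1$ for some atom $a$.
\end{proof}

Removing an operation node $v$ from a piece $P$ leaves three \emph{branches}, one beyond each edge of $v$. A branch becomes a piece once this edge is given a label. If the edge is a boundary edge of $P$, the branch is empty. We then treat it as a piece of size $0$, whose value is $1$ if the label agrees with the one prescribed by $P$, and $0$ otherwise.

Let $X$, $Y$, $Z$ be the three branches, in any order, and let $Q=P\setminus X$. Sorting the valid labellings by the labels around $v$ gives the following rules. Primes indicate the same set of nodes with possibly different boundary labels, and some terms may be absent.
\begin{align}
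   P &= XQ+X'Q', \tag{R1}\label{R1}\\
   P &= XYZ+X'Y'Z'+X''Y''Z'', \tag{R2}\label{R2}\\
   P &= XQ+X'YZ, \tag{R3}\label{R3}\\
   P &= (XY+X'Y')\,Z+X''Y''Z'. \tag{R4}\label{R4}
\end{align}
Rule~\eqref{R1} sums over the label of one edge, and we say that it \emph{cuts} this edge. Rule~\eqref{R2} sums over the allowed triples at $v$. Rules~\eqref{R3} and~\eqref{R4} separate the loose label from the tight one, on the edge towards $X$ and towards $Z$ respectively.

We mostly apply these rules at a centroid of the piece.

\begin{lemma}
   Every piece $P$ of size at least $2$ contains an operation node, called a centre, whose three branches have size at most $|P|/2$.
\end{lemma}

\begin{proof}
   Start from any operation node of $P$. As long as some branch has size greater than $|P|/2$, move to the neighbour lying in this branch. It is an operation node, because the branch contains at least two atoms. The branch left behind has size less than $|P|/2$, so the walk never turns back and must stop.
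\end{proof}

\section{Restructuring with a single division}
\label{sec:single}

\subsection{Results}

Let $\lambda\approx1.29065$ be the positive root of $\lambda^5=2\lambda+1$.

\begin{theorem}
   Every expression $E$ of size $n$ has an equivalent expression of depth at most
   \[\log_\lambda(n)+7\le 2.717\log_2(n)+7\]
   which is a quotient of two division-free expressions. It can be evaluated at every point where $E$ can.
   \label{theo:single}
\end{theorem}

\noindent\textit{\textbf{Proof idea}}
Cutting an edge costs two levels of depth. We try to cut off the largest branch at a centre, and to handle the remainder either directly or with one more splitting. We try the same with the second largest branch. If everything fails, then each of these two branches contains a sub-branch whose size lies in a narrow interval. Cutting off both sub-branches at once leads to eight products of five factors, whose weights fit exactly.

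\begin{corollary}
   Conjecture~\ref{conj} is false, even if the new expression may only divide in its last operation.
\end{corollary}

\subsection{Bounding the depth}

The theorem comes from the following statement on pieces.

\begin{lemma}
   Let $d\ge1$ be an integer. Every piece $P$ with $|P|\le\lambda^{d-4}$ satisfies $w_0(P)\le2^d$.
   \label{lem:single}
\end{lemma}

\begin{proof}
   We use induction on $d$. By Lemma~\ref{lem:basic}, we may assume that $|P|\ge2$. Since $\lambda^2<2$, we then have $d\ge7$.

   In this proof, weights are division-free and measured in units of $2^d$, while sizes are measured in units of $\lambda^{d-4}$. Set $t_j=\lambda^{-j}$. By induction, for $1\le j\le6$, a piece of size at most $t_j$ has weight at most $2^{-j}$. The piece $P$ has size at most $1$, and we want to show that its weight is at most $1$. We have
   \[t_2\approx0.6003,\qquad t_4\approx0.3604,\qquad t_5\approx0.2792,\qquad t_6\approx0.2163,\]
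   and
   \begin{equation}
      2t_4+t_5=1,\qquad t_2+2t_6>1.
      \label{eq:lambda}
   \end{equation}

   Let $v$ be a centre of $P$, with branches $X,Y,Z$ of sizes $x\ge y\ge z$. Since $y\le x\le\frac12<t_2$, both $X$ and $Y$ have weight at most $\frac14$. Call $P\setminus X$ \emph{easy} if it has weight at most $\frac14$ for both labels of the edge between $v$ and $X$, and similarly for $P\setminus Y$. If one of them is easy, then \eqref{R1} writes $P$ as a sum of two terms of weight at most $\frac12$, and we are done. So we assume that neither is easy.

   \begin{claim}
      We have $t_4<y\le x<1-t_2$, and a single atom has size less than $t_4$.
      \label{claim:sizes}
   \end{claim}

   As $P\setminus X$ is not easy, its size $y+z$ exceeds $t_2$, whence $x<1-t_2$. This also forces $z>0$. So $P$ has at least three atoms, and each has size at most $\frac13<t_4$.

   Suppose that $y\le t_4$. Cutting $P\setminus X$ between $v$ and $Y$ gives two products, each of two factors of weight at most $\frac1{16}$. Then $P\setminus X$ is easy, a contradiction.

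   \medskip

   Among the nodes $u$ of $Y$ such that $u$ and the nodes of $P$ beyond it (as seen from $v$) have total size greater than $t_4$, choose one farthest from $v$. By Claim~\ref{claim:sizes}, it exists and is an operation node. Its two branches that avoid $v$, say $Y_1$ and $Y_2$, have sizes satisfying
   \[y_2\le y_1\le t_4<y_1+y_2.\]
   In the same way, we define a node $u'$ in $X$, with branches $X_1,X_2$ of sizes $x_1\ge x_2$. Let $M$ be what is left of $P$ after removing $u,Y_1,Y_2,u',X_1,X_2$ (see Figure~\ref{fig:five}). Its size is less than $1-2t_4=t_5$.

   \begin{figure}[ht]
      \centering
      \begin{tikzpicture}[op/.style={circle,draw,inner sep=1pt,minimum size=6mm},
                          br/.style={rectangle,rounded corners,draw,fill=gray!15,minimum size=7mm}]
         \draw[dashed,rounded corners] (-1.6,-1.75) rectangle (1.6,0.6);
         \node at (1.2,-1.4) {$M$};
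         \node[op] (v) at (0,0) {$v$};
         \node[op] (a) at (-2.4,0) {$u'$};
         \node[op] (b) at (2.4,0) {$u$};
         \node[br] (z) at (0,-1.2) {$Z$};
         \node[br] (x1) at (-3.9,0.6) {$X_1$};
         \node[br] (x2) at (-3.9,-0.6) {$X_2$};
         \node[br] (y1) at (3.9,0.6) {$Y_1$};
         \node[br] (y2) at (3.9,-0.6) {$Y_2$};
         \draw[thick,dotted] (a)--(v)--(b);
         \draw (v)--(z) (a)--(x1) (a)--(x2) (b)--(y1) (b)--(y2);
      \end{tikzpicture}
      \caption{The shape of $P$ when no complement is easy. Dotted lines are paths, from which other subtrees may hang.}
      \label{fig:five}
   \end{figure}

   \begin{claim}
      The sets $X_1$ and $Y_1$ have size at most $t_5$. The sets $X\setminus X_1$ and $Y\setminus Y_1$ have size at most $t_6$.
      \label{claim:narrow}
   \end{claim}

   The size of $P\setminus X$ is less than $1-t_4$. If $y_1>t_5$, then cutting $Y_1$ off from $P\setminus X$ leaves a part of size less than $1-t_4-t_5=t_4$. As $y_1\le t_4$ too, $P\setminus X$ would be easy. Hence $y_1\le t_5$.

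   In $P\setminus X$, the third branch at $u$ has size less than $1-2t_4=t_5$. If $y_1\le t_6$, then \eqref{R2} at $u$ gives at most three products, each of weight at most $\frac1{32}+\frac2{64}=\frac1{16}$, and again $P\setminus X$ would be easy. Hence $y_1>t_6$, and \eqref{eq:lambda} yields $y-y_1<1-t_2-t_6<t_6$.

   The same argument in $P\setminus Y$ gives the bounds for $X_1$ and $X\setminus X_1$.

   \begin{claim}
      The value of $P$ is a sum of at most eight products of five pieces. In each product, these pieces lie respectively in $X_1$, $Y_1$, $M$, $X\setminus X_1$ and $Y\setminus Y_1$.
      \label{claim:eight}
   \end{claim}

   Cut the edge between $u'$ and $X_1$ and the edge between $u$ and $Y_1$. This gives four terms of the form $X_1Y_1R$, where $R$ is the remaining piece. We expand $R$ according to whether the two labels are tight or loose, at $u'$ and at $u$.
   \begin{enumerate}
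      \item \textbf{Both labels are tight.} All labels around $u$ and $u'$ are forced, so $R=X_2Y_2M$. This gives one product.
      \item \textbf{Exactly one label is tight.} Say it is the one at $u'$. Then $R$ is the product of $X_2$ and of a piece on $M\cup(Y\setminus Y_1)$. We cut the latter between $v$ and $Y$, and get two products. The symmetric term gives two more.
      \item \textbf{Both labels are loose.} We apply \eqref{R2} to $R$ at $v$. The branches are $X\setminus X_1$, $Y\setminus Y_1$ and $Z\subseteq M$. This gives at most three products.
   \end{enumerate}

   \noindent\textbf{Conclusion.} By Claim~\ref{claim:narrow} and the bound on the size of $M$, each product of Claim~\ref{claim:eight} has weight at most $\frac3{32}+\frac2{64}=\frac18$. Their sum therefore has weight at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:single}]
   By Lemma~\ref{lem:single}, the pieces $N$ and $D$ of Lemma~\ref{lem:basic} have division-free expressions of depth at most $\lceil\log_\lambda(n)\rceil+4$. We add one level for the negated atoms and one for the quotient $N/D$. The last assertion is part of Lemma~\ref{lem:basic}.
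\end{proof}

\section{A better coefficient with inner divisions}
\label{sec:inner}

We now let the new expression divide wherever it is useful.

\subsection{Description of the method}

The construction combines two transformations.

The first one is \emph{extraction}. Suppose that the three branches at a node have the same weight $W$. Rule~\eqref{R2} gives three products of weight at most $4W$, and after rounding we only get $w(P)\le16W$. But \eqref{R4} can be rewritten as
\[P=\left(XY+X'Y'+\frac{X''Y''Z'}{Z}\right)\cdot Z,\]
where the bracket has weight at most $2W+2W+4W=8W$. This does not improve the bound on the depth of $P$. However, when $P$ occurs in a larger product, it now counts for $9W$ instead of $16W$.

The second one is \emph{absorption}. Suppose that $P$ is written as a sum of products, and that the weights in each product add up to a little less than a power of two. Then a small factor $H$ can be inserted in every product, and $PH$ obeys the same depth bound as $P$.

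Thus a piece which is slightly too large for a given depth releases a small factor, and a piece which is slightly too small can take it in.

\subsection{Results}

Let $\rho\approx1.32472$ be the real root of $\rho^3=\rho+1$, known as the plastic number.

\begin{theorem}
   Every expression of size $n$ has an equivalent expression of depth at most
   \[\log_\rho(n)+8\le2.465\log_2(n)+8.\]
   \label{theo:main}
\end{theorem}

\noindent\textit{\textbf{Proof idea}}
We bound the depth of pieces by induction, together with the weight that an oversized piece releases and the weight that an undersized piece absorbs. If the cut next to the largest branch at a centre is almost balanced, its smaller side absorbs what its larger side releases. Otherwise the three branches are all fairly small, and we split at the centre itself, with an extraction if needed.

\medskip

Unlike in Theorem~\ref{theo:single}, an inner divisor may vanish at a point where the original expression can be evaluated. For the expressions of Conjecture~\ref{conj}, this never happens on positive inputs.

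\begin{corollary}
   Let $E$ be built with $+,\times,\div$ from $n$ distinct real variables, each used once. One can construct in polynomial time an equivalent expression of depth at most $\log_\rho(n)+8$ with no subtraction and no constant. In particular, it can be evaluated whenever the variables are positive.
   \label{cor:positive}
\end{corollary}

\subsection{Proof of the upper bound}

In this subsection we set $t_j=\rho^{-j}$, so that $t_j=t_{j+2}+t_{j+3}$ and in particular $t_2+t_3=1$. We need three thresholds:
\[\theta=\frac1{t_2+t_4}\approx1.1179,\qquad \eta=t_3+\theta t_2\approx1.0672,\qquad \sigma=2\theta t_3\approx0.9617.\]
They satisfy four exact identities:
\begin{equation}
   1-\theta t_2=\theta t_4,\qquad \theta-\theta t_2=\theta t_3,\qquad \theta-t_2=\sigma t_2,\qquad \sigma-\theta t_2=t_4.
   \label{eq:rho}
\end{equation}
The first two are immediate. After division by $\theta$, the third one becomes $t_4+2t_5+t_6=1$, which is $(t_2+t_3)^2=1$. The fourth one becomes $2t_3-t_2=t_6+t_8$, and indeed
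\[2t_3-t_2=2(t_5+t_6)-(t_4+t_5)=2t_6+(t_7+t_8)-(t_6+t_7)=t_6+t_8.\]
All the other numerical comparisons below are strict, and can be checked with Table~\ref{table:values}.

\begin{table}[ht]
   \centering
   \begin{tabular}{|c|cccc|}
      \hline
      $j$ & $1$ & $2$ & $3$ & $4$ \\
      \hline
      $t_j$ & $0.7549$ & $0.5698$ & $0.4302$ & $0.3247$ \\
      $\theta t_j$ & $0.8439$ & $0.6370$ & $0.4809$ & $0.3630$ \\
      $\sigma t_j$ & $0.7260$ & $0.5480$ & $0.4137$ & $0.3123$ \\
      \hline
   \end{tabular}
   \caption{Approximate values of the thresholds.}
   \label{table:values}
\end{table}

\begin{lemma}
   Let $d\ge4$ be an integer, let $P$ be a piece, and set $s=|P|/\rho^{d-5}$.
   \begin{enumerate}[(i)]
      \item If $s\le1$, then $w(P)\le2^d$.
      \item If $s\le\theta$, then $P=CH$ for some rational functions with $w(C)\le2^d$ and $w(H)\le2^{d-3}$. If $s\le\eta$, one can moreover require $w(H)\le2^{d-4}$.
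      \item If $s\le\sigma$, then $w(PH)\le2^d$ for every $H$ with $w(H)\le2^{d-4}$.
      \item If $s\le0.9$, then $w(PH)\le2^d$ for every $H$ with $w(H)\le2^{d-3}$.
   \end{enumerate}
   \label{lem:main}
\end{lemma}

\begin{proof}
   We prove the four items together, by induction on $d$. If $|P|\le1$, then $w(P)\le2$ and they all hold, with $H=1$ in (ii). So we assume that $|P|\ge2$ and $s\le\theta$. Then $\rho^{d-5}\ge2/\theta>\rho^2$, which gives $d\ge8$.

   We measure sizes in units of $\rho^{d-5}$ and weights in units of $2^d$. For $1\le j\le4$, the induction hypothesis at $d-j$ takes the following form.
   \begin{itemize}
      \item A piece of size at most $t_j$ has weight at most $2^{-j}$.
      \item A piece of size at most $\theta t_j$ equals $CH$, with $w(C)\le2^{-j}$ and $w(H)\le2^{-j-3}$. So it \emph{counts for} at most $\frac98\,2^{-j}$ when Proposition~\ref{prop:kraft} is applied to a product. If its size is at most $\eta t_j$, we can take $w(H)\le2^{-j-4}$.
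      \item A piece of size at most $\sigma t_j$ \emph{absorbs} any factor of weight at most $2^{-j-4}$, meaning that their product has weight at most $2^{-j}$. A piece of size at most $0.9\,t_j$ absorbs in the same sense any factor of weight at most $2^{-j-3}$.
   \end{itemize}

   Let $X,Y,Z$ be the branches at a centre of $P$, with sizes $x\ge y\ge z$. Let $q=y+z$ be the size of $Q=P\setminus X$. Thus $x+q=s$ and $\frac s3\le x\le\frac s2$. We start with the two absorption properties.

   \begin{claim}
      Item (iii) holds.
   \end{claim}

   Let $s\le\sigma$ and $w(H)\le\frac1{16}$. We have $x\le\frac\sigma2=\theta t_3$.

   If $q\le\theta t_2$, we multiply both terms of \eqref{R1} by $H$. In each of them, the factors count for at most $\frac9{64}+\frac9{32}+\frac1{16}=\frac{31}{64}$. So each term has weight at most $\frac12$, and $w(PH)\le1$.

   If $q>\theta t_2$, then $x<\sigma-\theta t_2=t_4$. We multiply the three terms of \eqref{R2} by $H$. Each one has four factors of weight at most $\frac1{16}$, hence weight at most $\frac14$. Again $w(PH)\le1$.

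   \begin{claim}
      Item (iv) holds.
   \end{claim}

   Let $s\le0.9$ and $w(H)\le\frac18$. We have $x\le q\le0.6<\theta t_2$. By \eqref{R1}, it is enough to check that $X$ and $Q$ together count for at most $\frac38$.
   \begin{itemize}
      \item If $q\le\theta t_3$, they count for at most $\frac9{64}+\frac9{64}<\frac38$.
      \item If $\theta t_3<q\le t_2$, then $x<0.9-\theta t_3<t_3$. They count for at most $\frac18+\frac14=\frac38$.
      \item If $q>t_2$, then $x<0.9-t_2<\theta t_4$. They count for at most $\frac9{128}+\frac9{32}<\frac38$.
   \end{itemize}

   We turn to (i) and (ii), where $s$ can be as large as $\theta$. Whenever $w(P)\le1$, item (ii) holds with $H=1$.

   \begin{claim}
      If $q\le\theta t_2$, then $w(P)\le1$.
      \label{claim:balanced}
   \end{claim}

   By \eqref{R1}, it suffices to show that $w(XQ)\le\frac12$ for either label of the cut edge. If $q\le t_2$, then also $x\le t_2$, and both factors have weight at most $\frac14$.

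   Assume now that $q>t_2$. We write $Q=CH$ with $w(C)\le\frac14$, and we check that $X$ absorbs $H$.
   \begin{itemize}
      \item If $q\le\eta t_2$, then $w(H)\le\frac1{64}$, and $x<\theta-t_2=\sigma t_2$ by \eqref{eq:rho}.
      \item If $q>\eta t_2$, then $w(H)\le\frac1{32}$, and $x<\theta-\eta t_2<0.51<0.9\,t_2$.
   \end{itemize}
   In both cases $w(XH)\le\frac14$, so that $XQ=(XH)\,C$ has weight at most $\frac12$.

   \begin{claim}
      If $x\le\theta t_4$, then $w(P)\le1$.
      \label{claim:small}
   \end{claim}

   In each term of \eqref{R2}, the factors count for at most $3\cdot\frac9{128}<\frac14$, and there are at most three terms.

   \medskip

   These two claims prove (i). Indeed, if $s\le1$ and $q>\theta t_2$, then $x<1-\theta t_2=\theta t_4$.

   By Claim~\ref{claim:balanced}, it only remains to prove (ii) when $q>\theta t_2$. In this situation $x<\theta-\theta t_2=\theta t_3$. We extract a factor $H$ in one of two ways.

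   \medskip

   \noindent\textbf{Case 1: $x\le t_3$.}
   All three branches have weight at most $\frac18$, whatever their labels. We use \eqref{R4}, and we write its factor $Z$ as $HG$ in the following manner.
   \begin{itemize}
      \item If $z\le t_4$, take $H=Z$ and $G=1$. Then $w(H)\le\frac1{16}$.
      \item If $t_4<z\le\theta t_4$, the induction hypothesis gives $Z=HG$ with $w(H)\le\frac1{16}$ and $w(G)\le\frac1{128}$. Since $y\le\frac{s-z}2<\frac{\theta-t_4}2<0.40<\sigma t_3$, both $Y$ and $Y'$ absorb $G$.
      \item If $z>\theta t_4$, take $H=Z$ and $G=1$. Then $w(H)\le\frac18$, which is enough because $s>3\theta t_4>\eta$.
   \end{itemize}
   In each situation, $H$ meets the requirement of (ii), and $YG$ and $Y'G$ have weight at most $\frac18$. If $H=0$, then $P=X''Y''Z'$ has weight at most $\frac12$ and we are done. Otherwise $P=CH$ with
   \[C=X\,(YG)+X'\,(Y'G)+\frac{X''Y''Z'}{H}.\]
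   The three terms have weights at most $\frac14$, $\frac14$ and $\frac12$. Hence $w(C)\le1$.

   \medskip

   \noindent\textbf{Case 2: $x>t_3$.}
   Here $s>t_3+\theta t_2=\eta$, so we may extract a factor of weight $\frac18$. We use \eqref{R3}. Since $x<\theta t_3$, we can write $X=HG$ with $w(H)\le\frac18$ and $w(G)\le\frac1{64}$.

   We have $q<\theta-t_3<0.69<\sigma t_1$, so $Q$ absorbs $G$ and $w(QG)\le\frac12$. Furthermore $y\le x<\theta t_3$ and $z\le\frac q2<\theta t_4$. So $X'$, $Y$, $Z$ and $H$ together count for at most
   \[\frac9{64}+\frac9{64}+\frac9{128}+\frac18=\frac{61}{128}<\frac12.\]
   If $H=0$, then $P=X'YZ$ has weight at most $\frac12$ and we are done. Otherwise $P=CH$ with
   \[C=QG+\frac{X'YZ}{H},\]
   and $w(C)\le\frac12+\frac12=1$. This proves (ii) and completes the induction.
\end{proof}

The theorem and its corollary now follow quickly.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
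   Apply Lemma~\ref{lem:main}(i) to the pieces $N$ and $D$ of Lemma~\ref{lem:basic}, with $d=\lceil\log_\rho(n)\rceil+5$. With one level for the negated atoms and one for the quotient $N/D$, the depth is at most $\lceil\log_\rho(n)\rceil+7$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
   No atom is negated, so the expressions in the proof of Lemma~\ref{lem:main} are built with $+,\times,\div$ from $0$, $1$ and the variables. We remove zeros as they appear, using $0+f=f$ and $0\times f=0\div f=0$. What remains is either the constant $0$ or an expression which is positive on positive inputs. In particular, the tests $H=0$ are immediate.

   The proof of the lemma is thus a recursive procedure. It has $O(\log n)$ levels, each call makes a bounded number of calls, and all the expressions involved have depth $O(\log n)$. So it runs in polynomial time. Finally, we replace the constant $1$ with $a\div a$ for some variable $a$. This takes the level that was reserved for negations.
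\end{proof}

\section{Conclusion}

The golden ratio is not the limit for the restructuring of general arithmetic expressions. The coefficient $2.88$ of Muller and Preparata drops to $2.717$ with a single final division, and to $2.465$ when divisions are unrestricted.

We leave the following questions open:
\begin{itemize}
   \item What is the value of $\limsup T(n)/\log_2(n)$? We only know that it lies between $1$ and $2.465$. Is it at most $2$, the coefficient obtained by Kosaraju for division-free expressions?
   \item Are inner divisions really needed to reach the optimal coefficient, or does the gap between our two theorems come from the proofs?
   \item Can extraction bring the coefficient below $2$ for division-free inputs, if the output is allowed to divide?
\end{itemize}

The number of processors also deserves attention. We only bound the size of the expressions of Theorem~\ref{theo:main} through their depth, which gives $O(n^{2.465})$. It would be useful to know whether the same depth can be reached with a linear number of operations when intermediate results are shared.

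\end{document}
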